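\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\pt}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Langevin diffusions in random potentials: An inertial Lifson--Jackson formula, low friction laws and the small mass limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


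\begin{abstract}
We study the effective diffusivity $D(\gamma)$ of the one-dimensional underdamped Langevin equation with friction $\gamma$ in a stationary ergodic potential, and we answer two related questions. First, we give an explicit formula that determines $D(\gamma)$ up to a numerical constant, simultaneously for all potentials and all frictions. It has the form of the overdamped Lifson--Jackson formula, with the potential replaced by the highest barrier within one energy relaxation length. Second, we find the low friction asymptotics, previously known for periodic potentials. The periodic law $D(\gamma)\sim\mathrm{const}/\gamma$ persists exactly when the potential is bounded above. For a Gaussian potential we obtain an exact equivalent, which is the low friction counterpart of Zwanzig's formula. Exponential tails produce every power $\gamma^{-s}$ with $0<s<1$. We also give a necessary and sufficient condition for the overdamped diffusivity to be recovered in the small mass limit. The proofs use explicit test functions for the hypoelliptic cell problem and for its dual, built one energy level at a time.
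\end{abstract}

\maketitle

\section{Introduction}

A particle of mass $\mathsf m$ that moves in a potential $V$, in contact with a heat bath at inverse temperature $\beta$, obeys the Langevin equation
\[
\mathsf m\,\ddot q_t=-V'(q_t)-\lambda\dot q_t+\sqrt{2\lambda/\beta}\,\dot W_t ,
\]
see \cite{Kramers,Risken}. Here $\lambda>0$ is the friction coefficient and $W$ is a standard Brownian motion. If energy is measured in units of $1/\beta$ and time in units of $\sqrt{\beta\mathsf m}$, the only parameter left is $\gamma=\lambda\sqrt{\beta/\mathsf m}$, and the equation becomes
\begin{equation}\label{Eq:Langevin}
dq_t=p_t\,dt,\qquad dp_t=-V'(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma}\,dW_t .
\end{equation}

We take $V$ to be a stationary random function on the line. Our object is the effective diffusivity $D(\gamma)=\lim_{t\to\infty}\bE q_t^2/2t$. The product $\gamma D(\gamma)$ is the factor by which the potential lowers Einstein's value $1/(\beta\lambda)$. When inertia is neglected, this factor is given by the formula of Lifson and Jackson \cite{LJ},
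\begin{equation}\label{Eq:LJ}
\frac{1}{\E[e^{-V}]\,\E[e^{V}]} .
\end{equation}
For a Gaussian potential of variance $\sigma^2$ it equals $e^{-\sigma^2}$, which is Zwanzig's law \cite{Zwanzig}.

With inertia no closed formula is known. For periodic $V$, Hairer and Pavliotis \cite{HP} proved that $\gamma D(\gamma)$ lies between (\ref{Eq:LJ}) and an explicit constant $D^*>0$, and that it tends to $D^*$ as $\gamma\downarrow0$. The constant $D^*$ is an integral over the energies above $\max V$. A typical random potential is unbounded, so there are no such energies, and the periodic theory gives neither a lower bound nor the low friction scaling.

Our first aim is a substitute for (\ref{Eq:LJ}) that is valid at every friction. Theorem \ref{T:Formula} shows that
\begin{equation}\label{Eq:Intro}
\gamma D(\gamma)\asymp\frac{1}{\E[e^{-V}]\;\E\big[e^{U_\gamma}\sqrt{1+U_\gamma-V}\,\big]} ,
\end{equation}
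where $U_\gamma$ is the height of the highest barrier that can be reached while losing at most one unit of energy to friction. The constants in (\ref{Eq:Intro}) are numerical. They do not depend on $\gamma$ or on the amplitude, the derivatives or the correlations of $V$. In particular (\ref{Eq:Intro}) covers the whole passage from spatial diffusion to energy diffusion, which is known for a single well as Kramers' turnover \cite{Kramers,MM}.

Our second aim is to determine the behavior as $\gamma\downarrow0$. It is governed by the upper tail of $V$. For a Gaussian potential, Corollary \ref{C:Gauss} gives
\begin{equation}\label{Eq:IntroGauss}
\gamma D(\gamma)\sim
\frac{\exp\big(-\sigma^2/2-\sigma\sqrt{2\log(1/\gamma)}\,\big)}{\sqrt{\pi\sigma}\,\big(2\log(1/\gamma)\big)^{1/4}} ,
\end{equation}
whatever the correlation length. For potentials with exponential tails, such as optical speckle, $D(\gamma)$ follows a power law whose exponent varies continuously with the temperature (Theorem \ref{T:FiniteRange}). At the other end of the friction range, Theorem \ref{T:SmallMass} says exactly when (\ref{Eq:LJ}) is the limit as $\gamma\to\infty$. There are potentials for which (\ref{Eq:LJ}) is positive while $D(\gamma)=0$ for every $\gamma$.

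The diffusivity is determined by a hypoelliptic cell problem, which we do not try to solve. Time reversal gives one variational bound from above and one from below, and both become simple when the momentum is traded for the energy. For the upper bound we give each energy level its own approximate harmonic coordinate. Below that level the coordinate changes only across barriers, and above it the change is spread over one energy relaxation length. For the lower bound we send a unit current along the line, at energies just high enough to clear the nearby barriers. The two constructions have comparable costs at each level.

The question comes from transport in rough energy landscapes \cite{LJ,Zwanzig}, where the overdamped formula is the standard tool. Underdamped motion in random potentials has been studied numerically in \cite{SSL}.

Invariance principles for (\ref{Eq:Langevin}) were proved by Rodenhausen \cite{Rod} for periodic potentials, and by Papanicolaou and Varadhan \cite{PV} and Benabou \cite{Ben} for random ones. The closest earlier work on low friction is \cite{HP}, which justifies a formula from the physics literature \cite{Risken}. We know of no earlier result that identifies the order of $D(\gamma)$ as $\gamma\downarrow0$ for an unbounded random potential. Our general tools are not new. The forward--backward martingale decomposition is due to Lyons and Zheng \cite{LZ}. Pairs of variational principles for non-reversible dynamics appear in \cite{FP,BO,GL,KLO}, and our lower bound is a fluctuation--response inequality of the kind in \cite{DS}. Summing cutoffs over levels is modelled on Maz'ya's capacitary inequalities \cite{Mazya}. The contribution here is the matching test functions and the formulas they give.

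Section \ref{S:Main} contains the assumptions and the results. Section \ref{S:Variational} derives the two variational bounds, and Section \ref{S:Formula} proves (\ref{Eq:Intro}). Sections \ref{S:LowFriction} and \ref{S:FiniteRange} treat low friction, and Section \ref{S:SmallMass} treats small mass. Two technical lemmas are proved in the Appendix.

\section{Problem formulation, assumptions and main results}\label{S:Main}

We write $\PP$ for the law of $V$ and $\E$ for the corresponding expectation. Inside an expectation, a function of position is evaluated at $0$ unless we say otherwise. We set
\[
M_\ell=\max_{[0,\ell]}V,\qquad E_*=\operatorname{ess\,sup}V(0)\in(-\infty,\infty],\qquad Z=\sqrt{2\pi}\,\E[e^{-V}] .
\]
The following condition is assumed throughout.

\begin{condition}\label{A:Main}
The potential $V$ is stationary, ergodic and not constant, and it has $C^2$ paths. Moreover $\E\max_{[0,1]}|V|<\infty$ and $\E[e^{-V}]<\infty$.
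\end{condition}

A periodic potential with a uniform random shift is a special case. Let $H(q,p)=p^2/2+V(q)$. Almost surely $V$ grows at most linearly, so $H+q^2$ is a Lyapunov function and solutions of (\ref{Eq:Langevin}) do not explode. We start from $q_0=0$, with $(V,p_0)$ distributed according to
\[
\mu(dV,dp)=Z^{-1}e^{-V(0)-p^2/2}\,\PP(dV)\,dp ,
\]
and we denote the resulting law and expectation by $\bP$ and $\bE$. As usual, $\xi_t=(V(q_t+\cdot),p_t)$ is a stationary Markov process with marginal $\mu$. Detailed balance says that the time reversal
\[
\cT_t:\ \big(V,\,(q_s,p_s)_{s\le t}\big)\longmapsto\big(V(q_t+\cdot),\,(q_{t-s}-q_t,\,-p_{t-s})_{s\le t}\big)
\]
preserves $\bP$. The next lemma is proved in the Appendix.

\begin{lemma}\label{L:Existence}
For every $\gamma>0$ the limit $D(\gamma)=\lim_{t\to\infty}\bE q_t^2/2t$ exists.
\end{lemma}

For $h\in\R$ put
\[
v_h(x)=\sqrt{1+(h-V(x))_+} .
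\]
Up to thermal fluctuations and a constant factor, this is the speed at $x$ of a particle with energy $h$. Such a particle loses energy at a rate of about $\gamma v_h$ per unit length. We define
\[
U_\gamma(x)=\max\Big\{V(y):\ \gamma\Big|\int_x^yv_{V(y)}(z)\,dz\Big|\le1\Big\},\qquad
\cR(\gamma)=\E\Big[e^{U_\gamma}\sqrt{1+U_\gamma-V}\,\Big]\in(0,\infty] .
\]
The maximum is over a compact set of points $y$ that contains $x$. Thus $V\le U_\gamma<\infty$, and $U_\gamma$ is non-increasing in $\gamma$. Our first main result is the following.

\begin{theorem}\label{T:Formula}
There is a numerical constant $C$ such that, for every potential satisfying Condition \ref{A:Main} and every $\gamma>0$,
\[
\frac{C^{-1}}{\E[e^{-V}]\,\cR(\gamma)}\le\gamma D(\gamma)\le\frac{C}{\E[e^{-V}]\,\cR(\gamma)} .
\]
In particular, $D(\gamma)>0$ if and only if $\cR(\gamma)<\infty$.
\end{theorem}

We turn to low friction. The first statement extends the periodic formula of \cite{HP} as far as it can go.

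\begin{theorem}\label{T:Bounded}
If $E_*=\infty$, then $\gamma D(\gamma)\to0$ as $\gamma\downarrow0$. If $E_*<\infty$, then
\[
\lim_{\gamma\downarrow0}\gamma D(\gamma)=\frac2Z\int_{E_*}^\infty\frac{e^{-E}}{S(E)}\,dE,\qquad\text{where }S(E)=\E\sqrt{2(E-V)} .
\]
\end{theorem}

Our second main result gives the exact asymptotics for unbounded potentials whose maxima concentrate.

\begin{theorem}\label{T:Concentrated}
Let $h_\gamma\to\infty$ as $\gamma\downarrow0$, and put $\ell_\gamma=1/(\gamma\sqrt{h_\gamma})$. Assume that $\exp(M_{c\ell_\gamma}-h_\gamma)\to1$ in $L^2(\PP)$ for every $c>0$. Then
\[
\gamma D(\gamma)\sim\frac{e^{-h_\gamma}}{\E[e^{-V}]\sqrt{\pi h_\gamma}}\qquad\text{as }\gamma\downarrow0 .
\]
\end{theorem}

\begin{corollary}\label{C:Gauss}
Let $V$ be a centered stationary Gaussian process with $C^2$ paths and variance $\sigma^2>0$, whose covariance is $o(1/\log|x|)$ at infinity. Then (\ref{Eq:IntroGauss}) holds as $\gamma\downarrow0$.
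\end{corollary}

For potentials with a finite range of dependence, Theorem \ref{T:Formula} can be expressed through a single tail function.

\begin{theorem}\label{T:FiniteRange}
Assume that $V\ge0$, that $V$ has a finite range of dependence, and that $\E[e^{M_1}\sqrt{M_1}]<\infty$. Let $F(h)=\PP(M_1\ge h)$. Then, with constants that depend only on the law of $V$,
\begin{equation}\label{Eq:FiniteRange}
\frac1{D(\gamma)}\asymp\int_0^\infty e^h\min\big\{\gamma\sqrt{1+h},\,F(h)\big\}\,dh\qquad\text{for }0<\gamma\le1 .
\end{equation}
In particular, the following hold as $\gamma\downarrow0$.
\begin{enumerate}
\item If $\log F(h)\sim-h/V_0$ with $0<V_0<1$, then $D(\gamma)=\gamma^{-(1-V_0)+o(1)}$. This applies to the speckle potential $V=\frac{V_0}{2}(X_1^2+X_2^2)$, where $X_1,X_2$ are independent smooth centered stationary Gaussian processes with variance one and finite range.
\item Let $V(x)=\sum_i\varphi(x-x_i)$, where $(x_i)$ is a homogeneous Poisson process and $\varphi\in C_c^2(\R)$ is non-negative with maximum $\varphi_0>0$. Then
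\[
\log\big(\gamma D(\gamma)\big)\sim-\varphi_0\,\frac{\log(1/\gamma)}{\log\log(1/\gamma)} .
\]
\end{enumerate}
\end{theorem}

In the original units, the exponent in (1) is $1-\beta V_0$. Our last result concerns small mass, that is, $\gamma\to\infty$.

\begin{theorem}\label{T:SmallMass}
If $\cR(\gamma)<\infty$ for some $\gamma$, then $\gamma D(\gamma)$ converges to (\ref{Eq:LJ}) as $\gamma\to\infty$. Otherwise $D(\gamma)=0$ for every $\gamma$. The second alternative occurs whenever $\E[e^{M_1}]=\infty$, and this is compatible with $\E[e^V]<\infty$.
\end{theorem}

\begin{remark}
All our results are one-dimensional, because they use that a barrier stops every particle of lower energy. We do not address non-separable potentials in higher dimensions, where the low friction behavior depends on the Hamiltonian dynamics; see \cite{PSV} for numerical work in the periodic case. We also do not identify the prefactors in Theorem \ref{T:FiniteRange}.
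\end{remark}

\section{Two variational bounds}\label{S:Variational}

A measurable function $f(V;x,\cdot)$ is called \emph{covariant} if $f(V;x,\cdot)=f(V(x+\cdot);0,\cdot)$. A covariant function of $(q,p)$ is identified with a function of $\xi$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\mu)$, and we set
\[
A=p\,\pt_q-V'(q)\,\pt_p,\qquad\pt_p^*=p-\pt_p .
\]
Both bounds come from the following decomposition, which is proved in the Appendix.

\begin{lemma}\label{L:Decomposition}
Let $J,r$ be covariant and locally bounded in $(q,p)$. Let $\phi$ be locally Lipschitz in $(q,p)$ and covariant up to an additive constant. Assume that $A\phi+r=\pt_p^*J$ in the sense of distributions, that $\phi$ and $J$ are both even or both odd in $p$, and that
\[
\cE:=\gamma\|\pt_p\phi\|^2+\gamma^{-1}\|J\|^2<\infty .
\]
Then the martingale $N_t=(2\gamma)^{-1/2}\int_0^t(J+\gamma\pt_p\phi)(q_s,p_s)\,dW_s$ satisfies $\bE N_t^2=t\cE/2$, and
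\[
\phi(q_t,p_t)-\phi(q_0,p_0)+\int_0^tr(q_s,p_s)\,ds=N_t\mp N_t\circ\cT_t .
\]
The upper sign applies in the even case and the lower sign in the odd case.
\end{lemma}

For $\phi=q$, $J=1$ and $r=0$ we have $N=W/\sqrt{2\gamma}$. Therefore
\begin{equation}\label{Eq:Apriori}
\bE q_t^2\le2t/\gamma,\qquad\bE q_t^4\le Ct^2/\gamma^2 .
\end{equation}

Our test functions depend on $p$ through the energy. Let $w(x,E)=\sqrt{2(E-V(x))}$ for $E\ge V(x)$. For a function $f(x,E)$,
\begin{equation}\label{Eq:Energy}
A[f(q,H)]=p\,\pt_xf,\qquad\pt_p^*[f(q,H)]=p\,(f-\pt_Ef),\qquad
\int f(0,H)\,d\mu=\frac2Z\,\E\int_V^\infty\frac{f\,e^{-E}}{w}\,dE .
\end{equation}

\begin{proposition}\label{P:Upper}
Let $\psi(x,E)=\int_0^xb(y)\,dy+g(x,E)$. Here $b$ and $g$ are covariant, and $b\ge0$ is locally bounded with $a:=\E b<\infty$. Let $J(x,E)$ be covariant. Assume that, near each point of $\{E\ge V(x)\}$, the function $\psi$ is Lipschitz, $J$ and $\pt_EJ$ are bounded, and
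\begin{equation}\label{Eq:Constraint}
\pt_x\psi=J-\pt_EJ .
\end{equation}
Then
\[
a^2\,\gamma D(\gamma)\le\frac2Z\,\E\int_V^\infty\Big[\frac{J^2}{w}+\gamma^2w\,(\pt_E\psi)^2\Big]e^{-E}\,dE .
\]
\end{proposition}

\begin{proof}
We may assume that the right side is finite. By (\ref{Eq:Energy}), Lemma \ref{L:Decomposition} applies to the even functions $\psi(q,H)$ and $J(q,H)$ with $r=0$, and the right side equals $\gamma\cE$. Hence the increment $Y_t$ of $\psi(q,H)$ over $[0,t]$ satisfies $\bE Y_t^2\le2t\cE$.

The law of $g(q_t,H(q_t,p_t))$ does not depend on $t$. By the ergodic theorem, $\int_0^xb=ax+o(|x|)$ almost surely, and $q_t/\sqrt t$ is tight by (\ref{Eq:Apriori}). It follows that $(Y_t-aq_t)/\sqrt t\to0$ in probability. For every $K>0$ we obtain
\[
\limsup_{t\to\infty}\bE\big[(a^2q_t^2/t)\wedge K\big]\le2\cE .
\]
By (\ref{Eq:Apriori}) the variables $q_t^2/t$ are uniformly integrable, so we can let $K\to\infty$.
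\end{proof}

In the next statement, $Q(x,E)$ is the fraction of a unit current that passes $x$ at energies above $E$.

\begin{proposition}\label{P:Lower}
Let $Q(x,E)$ be covariant, with $Q$ and $\pt_EQ$ locally Lipschitz. Assume that $Q=1$ for $E\le V(x)$ and that $Q\to0$ as $E\to\infty$. Then
\[
\gamma D(\gamma)\ge\frac2Z\left(\E\int_V^\infty\Big[w\,(\pt_EQ+\pt_E^2Q)^2+\frac{(\pt_xQ)^2}{\gamma^2w}\Big]e^{E}\,dE\right)^{-1} .
\]
\end{proposition}

\begin{proof}
We may assume that the expectation is finite. Define the odd functions
\[
\phi=-\sgn(p)\,e^H\,\pt_EQ(q,H),\qquad J=\sgn(p)\,e^H\,\pt_xQ(q,H) .
\]
Both vanish at $p=0$. So $\phi$ is locally Lipschitz, and $J$ is locally Lipschitz in $p$ for almost every $q$. By (\ref{Eq:Energy}), both $A\phi$ and $\pt_p^*J$ equal $-|p|e^H\pt_x\pt_EQ$. Moreover $\cE$ is $2\gamma/Z$ times the expectation in the statement. Since $\phi$ is odd, the Gaussian Poincar\'e inequality gives $\|\phi\|\le\|\pt_p\phi\|<\infty$. Finally,
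\[
\langle p,\phi\rangle=-\frac2Z\,\E\int_V^\infty\pt_EQ\,dE=\frac2Z .
\]

Lemma \ref{L:Decomposition} gives $\phi(\xi_0)+N_s=\phi(\xi_s)-N_s\circ\cT_s$. We also have $\bE[p_s\,(N_s\circ\cT_s)]=-\bE[p_0N_s]=0$. Hence, for $s\le t$,
\[
\bE\big[p_s(\phi(\xi_0)+N_t)\big]=\bE\big[p_s(\phi(\xi_0)+N_s)\big]=\langle p,\phi\rangle .
\]
We integrate over $s\in[0,t]$ and apply the Cauchy--Schwarz inequality, which gives
\[
t\,\langle p,\phi\rangle\le(\bE q_t^2)^{1/2}\big(\|\phi\|+\sqrt{t\cE/2}\,\big) .
\]
Letting $t\to\infty$ yields $D(\gamma)\ge\langle p,\phi\rangle^2/\cE$, which is the claim.
\end{proof}

\section{The effective diffusivity at arbitrary friction}\label{S:Formula}

For $h\in\R$ let $B_h=\{x:V(x)\ge h\}$ and
\[
d_h(x)=\inf_{y\in B_h}\gamma\Big|\int_x^yv_h(z)\,dz\Big|,\qquad m_h(x)=\gamma\,v_h(x)\,\1\{d_h(x)\le1\} ,
\]
with $\inf\emptyset=\infty$. We claim that
\begin{equation}\label{Eq:dU}
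d_h(x)\le1\quad\Longleftrightarrow\quad h\le U_\gamma(x) .
\end{equation}
Both sides hold if $h\le V(x)$. If $h>V(x)$ and $d_h(x)\le1$, then the infimum is attained at a point $y$ with $V(y)=h$, so $h\le U_\gamma(x)$. The converse holds because $d_h$ is non-decreasing in $h$.

Since $v_h$ is non-decreasing in $h$ and $v_{h+1}\le\sqrt2\,v_h$, we have for all $u\in\R$
\begin{equation}\label{Eq:Geometric}
\tfrac13\,e^uv_u\le\int_{-\infty}^ue^hv_h\,dh\le e^uv_u .
\end{equation}
Together with (\ref{Eq:dU}) this gives
\begin{equation}\label{Eq:Levels}
\tfrac13\,\gamma\cR(\gamma)\le\int_\R e^h\,\E[m_h]\,dh\le\gamma\cR(\gamma) .
\end{equation}
The integral of $m_h$ over a bounded component $I$ of $\{V<h\}$ is $\min\{2,\gamma\int_Iv_h\}$. Thus (\ref{Eq:Levels}) adds up one Kramers-type resistance for each well at each level.

The upper bounds use the following function.

\begin{lemma}\label{L:Relocation}
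Let $h<E_*$, and let $\theta>0$ be continuous and covariant. Put $d(x)=\inf_{y\in B_h}|\int_x^y\theta|$. There is a covariant function $G$ with $|G|\le\1\{d\le1\}$ that is locally Lipschitz on $\{V<h\}$ and satisfies $G'=\theta\,\1\{d\le1\}$ there.
\end{lemma}

\begin{proof}
By ergodicity, the components of $\{V<h\}$ are bounded intervals. On each of them $d$ increases with slope $\theta$ up to a point $x_0$, and then decreases with slope $-\theta$. Set $G(x)=\int_{x_0}^x\theta\,\1\{d\le1\}$ on this component, and set $G=0$ on $B_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Formula}]
Part 1. [Lower bound]. Fix $\delta\in(0,1)$ and $\kappa\in C_c^\infty((\delta,1/\delta))$ with $\int\kappa=1$. Define
\begin{equation}\label{Eq:Q}
Q(x,E)=\int_\R\kappa(E-h)\,\big(1-d_h(x)\big)_+\,dh .
\end{equation}
The function $(1-d_h)_+$ equals $1$ on $B_h$, and its derivative is bounded in absolute value by $m_h$. By (\ref{Eq:dU}), we have $Q=1$ for $E\le V(x)+\delta$ and $Q=0$ for $E\ge U_\gamma(x)+1/\delta$. The first-order derivatives of $Q$, and $\pt_E^2Q$, vanish almost everywhere outside the band between these two levels. Inside the band,
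\[
|\pt_EQ|+|\pt_E^2Q|\le C_\kappa,\qquad|\pt_xQ|\le C_\kappa\gamma v_E,\qquad C_\kappa^{-1}v_E\le w\le C_\kappa v_E .
\]
Consequently
\begin{equation}\label{Eq:QBound}
w\,(\pt_EQ+\pt_E^2Q)^2+\frac{(\pt_xQ)^2}{\gamma^2w}\le C_\kappa\,v_E\,\1\{E\le U_\gamma+1/\delta\} .
\end{equation}
By (\ref{Eq:Geometric}), the expectation in Proposition \ref{P:Lower} is at most $C_\kappa\cR(\gamma)$. Any one choice of $\kappa$ gives the lower bound.

\medskip
Part 2. [Test function for the upper bound]. Fix $h_0<E_*$ and put $u(x)=U_\gamma(x)\wedge h_0$. For $h\le h_0$, let $G_h$ be given by Lemma \ref{L:Relocation} with $\theta=\gamma v_h$. Then $G_h'=m_h$ on $\{V<h\}$, and $|G_h|\le\1\{h\le U_\gamma\}$.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$, and put $\rho=\chi-\chi'$. Define
\begin{align*}
\psi(x,E)&=\int_{-\infty}^{h_0}e^h\Big[\int_0^xm_h(y)\,dy-\big(1-\rho(E-h)\big)G_h(x)\Big]dh ,\\
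J(x,E)&=\int_{-\infty}^{h_0}e^h\,\chi(E-h)\,m_h(x)\,dh .
\end{align*}

Each point of $\{E\ge V(x)\}$ has a rectangular neighborhood on which $V(x)<E+1$. If $1-\rho(E-h)\ne0$ somewhere in this rectangle, then $h>E+1$ for that value of $E$. So $V<h$ on the whole base of the rectangle, and the discontinuities of $G_h$ play no role. It follows that $\psi$ is Lipschitz on the rectangle and
\[
\pt_x\psi=\int_{-\infty}^{h_0}e^h\rho(E-h)\,m_h(x)\,dh=J-\pt_EJ .
\]
Thus Proposition \ref{P:Upper} applies with $b=\int_{-\infty}^{h_0}e^hm_h\,dh$. By (\ref{Eq:dU}) and (\ref{Eq:Geometric}),
\begin{equation}\label{Eq:Slope}
\tfrac13\,\gamma\,\E[e^uv_u]\le a\le\gamma\,\E[e^uv_u]<\infty .
\end{equation}

\medskip
Part 3. [Cost of the test function]. Only the levels $h\le u\wedge(E+2)$ contribute to $J$. Hence $0\le J\le C\gamma\,e^{u\wedge E}v_{u\wedge E}$, and so
\[
J^2e^{-E}\le C\gamma^2\,e^{u-|E-u|}\,v_uv_E .
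\]
Since $v_E/w\le1+(E-V)^{-1/2}$, we obtain
\[
\int_V^\infty\frac{J^2}{w}\,e^{-E}\,dE\le C\gamma^2e^uv_u\int_V^\infty e^{-|E-u|}\big(1+(E-V)^{-1/2}\big)\,dE\le C\gamma^2e^uv_u .
\]

Next, $\pt_E\psi=\int_{-\infty}^{h_0}e^h\rho'(E-h)G_h\,dh$. Only the levels $h\in[E+1,E+2]$ with $h\le u$ contribute, so $|\pt_E\psi|\le Ce^E\,\1\{E\le u\}$. By (\ref{Eq:Geometric}),
\[
\int_V^\infty w\,(\pt_E\psi)^2e^{-E}\,dE\le C\int_{-\infty}^ue^Ev_E\,dE\le Ce^uv_u .
\]

Proposition \ref{P:Upper} and (\ref{Eq:Slope}) now give $\gamma D(\gamma)\le C/(Z\,\E[e^uv_u])$ with a numerical constant $C$. Almost surely $U_\gamma\le E_*$. Therefore $\E[e^uv_u]\uparrow\cR(\gamma)$ as $h_0\uparrow E_*$, and the upper bound follows.
\end{proof}

\section{Exact low friction asymptotics}\label{S:LowFriction}

To obtain exact constants we use a single level, with a narrow transition below it. Let $h<E_*$ and $\ve,L>0$, and put $m(x)=\1\{\operatorname{dist}(x,B_h)\le L\}$. We apply Lemma \ref{L:Relocation} with $\theta=1/L$ and multiply by $L$. This gives a covariant $G$ with $|G|\le L$ and $G'=m$ on $\{V<h\}$.

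In this section $\chi:\R\to[0,1]$ is smooth, with $\chi(E)=0$ for $E\le h-2\ve$ and $\chi(E)=1$ for $E\ge h-\ve$. Its shape depends only on $\ve$, and again $\rho=\chi-\chi'$. Given a covariant $\zeta(x,E)$ that is $C^1$ in $x$ and smooth in $E$, define
\begin{equation}\label{Eq:OneLevel}
\psi=\int_0^xm(y)\,dy-\big(1-\rho(E)\big)G(x)+\zeta-\pt_E\zeta,\qquad J=\chi(E)\,m(x)+\pt_x\zeta .
\end{equation}
As in Part 2 above, $\psi$ is Lipschitz near $\{E\ge V(x)\}$ and (\ref{Eq:Constraint}) holds. Here $a=\PP(\operatorname{dist}(0,B_h)\le L)$.

\begin{proof}[Proof of Theorem \ref{T:Bounded}]
If $E_*=\infty$, then $U_\gamma\uparrow\infty$ as $\gamma\downarrow0$. Hence $\cR(\gamma)\to\infty$, and Theorem \ref{T:Formula} applies. Assume now that $E_*<\infty$, and put $I=\int_{E_*}^\infty e^{-E}S(E)^{-1}dE$. Note that $S(E_*)>0$, since $V$ is not constant.

\medskip
Part 1. [Lower bound]. Let $f(E)=\int_{E_*}^{E\vee E_*}S^{-1}$ and $Q(E)=I^{-1}\int_E^\infty f(s)e^{-s}\,ds$. Integration by parts shows that $Q=1$ for $E\le E_*$. Moreover $\pt_xQ=0$, and $\pt_EQ+\pt_E^2Q=-e^{-E}/(I\,S(E))$ for $E>E_*$. The expectation in Proposition \ref{P:Lower} therefore equals $1/I$. This gives $\gamma D(\gamma)\ge2I/Z$ for every $\gamma$.

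\medskip
Part 2. [Upper bound]. Take $\chi_1\in C_c^\infty((E_*,\infty))$ with $0\le\chi_1\le1$. We use (\ref{Eq:OneLevel}) with
\[
\zeta(x,E)=-\frac{\chi_1(E)}{S(E)}\int_0^L\Big(1-\frac yL\Big)w(x+y,E)\,dy .
\]
Then
\[
\pt_x\zeta=\frac{\chi_1}{S}\Big(w(x,E)-\frac1L\int_0^Lw(x+y,E)\,dy\Big) .
\]
On the support of $\chi_1$ the function $w$ is bounded below, and it has moments of all orders because $\E[e^{-V}]<\infty$. So $\E\int_V^\infty w(\pt_E\psi)^2e^{-E}dE$ is finite, and it does not depend on $\gamma$. Proposition \ref{P:Upper} gives
\[
a^2\limsup_{\gamma\downarrow0}\gamma D(\gamma)\le\frac2Z\,\E\int_V^\infty\frac{J^2}{w}\,e^{-E}\,dE .
\]

Let $L\to\infty$. Then $m\to1$ and $a\to1$. By the mean ergodic theorem, $J$ converges to $\chi+\chi_1(w/S-1)$ in the weighted $L^2$ norm on the right side. Next let $\chi_1\uparrow\1_{(E_*,\infty)}$. By dominated convergence,
\[
\limsup_{\gamma\downarrow0}\gamma D(\gamma)\le\frac2Z\Big(I+\E\int_{V\vee(h-2\ve)}^{E_*}\frac{e^{-E}}{w}\,dE\Big) .
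\]
The last expectation is at most $e^{-h+2\ve}\sqrt{2(E_*-h+2\ve)}$. It tends to zero as $h\uparrow E_*$ and $\ve\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Concentrated}]
The assumption forces $E_*=\infty$. By the definition of $Z$, the claim is that
\[
\gamma D(\gamma)\sim\frac2Z\,\frac{e^{-h_\gamma}}{\sqrt{2h_\gamma}} .
\]
Fix $c,\ve\in(0,1)$. Constants below may depend on the law of $V$.

\medskip
Part 1. [Upper bound]. We use (\ref{Eq:OneLevel}) with $h=h_\gamma-\ve$, $L=c\ell_\gamma$ and $\zeta=0$. Then $a\ge\PP(M_L\ge h)\to1$. Put $h'=h_\gamma-3\ve$, so that $0\le J\le\1\{E\ge h'\}$.

The integral $\int_{V\vee h'}^\infty w^{-1}e^{-E}dE$ is always at most $Ce^{-h'}$. On the event $\{V(0)\le h_\gamma^{3/4}\}$ it is at most $(1+o(1))e^{-h'}/\sqrt{2h_\gamma}$. The complementary event has probability $O(h_\gamma^{-3/4})$, because $\E|V|<\infty$. Hence
\[
\E\int_V^\infty\frac{J^2}{w}\,e^{-E}\,dE\le\big(e^{3\ve}+o(1)\big)\frac{e^{-h_\gamma}}{\sqrt{2h_\gamma}} .
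\]

Next, $\pt_E\psi=\rho'G$ is bounded by $C_\ve L$ and vanishes unless $E\in[h',h_\gamma]$. Therefore
\[
\gamma^2\,\E\int_V^\infty w\,(\pt_E\psi)^2e^{-E}\,dE\le C_\ve\,\gamma^2L^2\sqrt{h_\gamma}\,e^{-h_\gamma}=C_\ve\,c^2\,\frac{e^{-h_\gamma}}{\sqrt{h_\gamma}} .
\]
We apply Proposition \ref{P:Upper}, and let first $\gamma$, then $c$, and then $\ve$ tend to zero.

\medskip
Part 2. [Lower bound]. Define
\[
T(x)=\max\Big\{h_\gamma,\ \sup_y\big(V(y)-c\,|x-y|/\ell_\gamma\big)\Big\} .
\]
Cut the line into intervals of length $\ell_\gamma$. Since $(e^{s-cj}-1)_+\le e^{-cj}(e^s-1)_+$ for $j\ge0$, stationarity gives
\begin{equation}\label{Eq:Envelope}
\big\|e^{T(0)-h_\gamma}-1\big\|_{L^2(\PP)}\le2\sum_{j\ge0}e^{-cj}\,\big\|e^{M_{\ell_\gamma}-h_\gamma}-1\big\|_{L^2(\PP)}\longrightarrow0 .
\end{equation}
In particular $T$ is finite for small $\gamma$. It satisfies $T\ge V$ and $|T'|\le c\gamma\sqrt{h_\gamma}$.

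Take $Q=(1+s)e^{-s}$ with $s=(E-T(x))_+$. For $s>0$ we have $\pt_EQ+\pt_E^2Q=-e^{-s}$ and $\pt_xQ=T'se^{-s}$. Write $B=T-V\ge0$, so that $w=\sqrt{2(s+B)}$. The expectation in Proposition \ref{P:Lower} is at most
\[
\E\Big[e^T\int_0^\infty\Big(w+\frac{c^2h_\gamma s^2}{w}\Big)e^{-s}\,ds\Big]
\le\E\Big[e^T\Big(\sqrt{2(1+B)}+\frac{Cc^2h_\gamma}{\sqrt{1+B}}\Big)\Big] .
\]

By (\ref{Eq:Envelope}), $\E[1+B]=h_\gamma+O(1)$. Since $B\ge h_\gamma-V$ and $\E|V|<\infty$, we also have $\E[(1+B)^{-1}]\le C/h_\gamma$. The Cauchy--Schwarz inequality and (\ref{Eq:Envelope}) now bound the last display by
\[
e^{h_\gamma}\sqrt{2h_\gamma}\,\big(1+Cc^2+o(1)\big) .
\]
We apply Proposition \ref{P:Lower}, and let first $\gamma$ and then $c$ tend to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Gauss}]
Condition \ref{A:Main} holds, and $\E[e^{-V}]=e^{\sigma^2/2}$. We use two classical facts \cite[Chapters 7 and 8]{LLR}. Under our covariance assumption, $\sqrt{2\log\ell}\,(M_\ell/\sigma-\sqrt{2\log\ell})$ converges in law as $\ell\to\infty$. Also, Rice's formula gives $\PP(M_\ell>h)\le(1+C\ell)e^{-h^2/2\sigma^2}$ for $h\ge0$.

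Take $h_\gamma=\sigma\sqrt{2\log(1/\gamma)}$. Then $\sigma\sqrt{2\log(c\ell_\gamma)}-h_\gamma\to0$, so $M_{c\ell_\gamma}-h_\gamma\to0$ in probability. For small $\gamma$ we have $c\ell_\gamma\le1/\gamma=e^{h_\gamma^2/2\sigma^2}$, and hence
\[
\PP(M_{c\ell_\gamma}>h_\gamma+s)\le Ce^{-sh_\gamma/\sigma^2}\qquad\text{for }s\ge0 .
\]
Thus $\exp(M_{c\ell_\gamma}-h_\gamma)$ is bounded in $L^3$ for small $\gamma$, and it tends to $1$ in $L^2$. Theorem \ref{T:Concentrated} gives (\ref{Eq:IntroGauss}).
\end{proof}

\section{Potentials with a finite range of dependence}\label{S:FiniteRange}

\begin{proof}[Proof of Theorem \ref{T:FiniteRange}]
Denote the right side of (\ref{Eq:FiniteRange}) by $I_\gamma$, and put $I'_\gamma=\int_\R e^h\,\E[m_h]\,dh$. By Theorem \ref{T:Formula} and (\ref{Eq:Levels}), it suffices to prove that $I'_\gamma\asymp I_\gamma$.

The levels $h\le0$ contribute exactly $\gamma$ to $I_\gamma'$. Also $I_\gamma\ge c\gamma$, because $F(h)>0$ for some $h>0$. Errors of order $\gamma$ are therefore harmless. For $h>0$ we have $v_h\le\sqrt{1+h}$, and the moment assumption says that
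\begin{equation}\label{Eq:Moment}
\int_0^\infty e^h\sqrt{1+h}\,F(h)\,dh<\infty .
\end{equation}

\medskip
Part 1. [Upper bound on $I'_\gamma$]. Clearly $\E[m_h]\le\gamma\sqrt{1+h}$. A unit interval that meets $B_h$ carries $m_h$-mass at most $\gamma\sqrt{1+h}$. The points outside it at $d_h$-distance at most $1$ from it carry mass at most $1$ on each side. These enlarged intervals cover $\{d_h\le1\}$. Averaging over a long interval gives
\[
\E[m_h]\le\big(2+\gamma\sqrt{1+h}\,\big)F(h) .
\]
The two estimates and (\ref{Eq:Moment}) yield $I'_\gamma\le2I_\gamma+C\gamma$.

\medskip
Part 2. [Lower bound on $I'_\gamma$]. Choose $R$ such that the restrictions of $V$ to sets at distance at least $R$ are independent. Choose $h_1>0$ with $\PP(V(0)\le h_1/2)\ge1/2$. Let $h\ge h_1$, and suppose that $\ell:=1/(\gamma\sqrt{1+h})\ge R+1$.

The interval $[0,\ell]$ contains $n=\lfloor\ell/(R+1)\rfloor$ unit intervals at distance at least $R$ from each other and from $0$. If one of them meets $B_h$, then $d_h(0)\le1$. By independence,
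\[
\E[m_h]\ge\tfrac12\,\gamma\sqrt{1+h/2}\,\big(1-(1-F(h))^n\big)\ge c\min\big\{\gamma\sqrt{1+h},\,F(h)\big\} .
\]
The levels $h<h_1$ contribute $O(\gamma)$ to $I_\gamma$. By (\ref{Eq:Moment}), so do the levels with $\gamma\sqrt{1+h}>1/(R+1)$. Hence $I_\gamma\le CI'_\gamma$, which proves (\ref{Eq:FiniteRange}).

\medskip
Part 3. [The two examples]. In case (1) put $h_*=V_0\log(1/\gamma)$. In case (2) put $h_*=\varphi_0\log(1/\gamma)/\log\log(1/\gamma)$.

In case (2) we have $\log F(h)\sim-h\log h/\varphi_0$. Indeed, $M_1$ is at most $\varphi_0$ times the number of Poisson points in a fixed interval. Also $V(0)$ is at least $\varphi_0-\ve$ times the number of points in another fixed interval. Finally, a Poisson variable $N$ satisfies $\log\PP(N\ge n)\sim-n\log n$.

In both cases, for fixed $\ve>0$ and small $\gamma$,
\[
F(h)\ge\gamma\sqrt{1+h}\quad\text{for }0\le h\le(1-\ve)h_*,\qquad
\int_{(1+\ve)h_*}^\infty e^hF(h)\,dh\le\gamma\,e^{(1+\ve)h_*} .
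\]
Therefore $\log(I_\gamma/\gamma)\sim h_*$, which gives both statements.

It remains to check the tail of the speckle potential. The variable $V(0)$ is exponential with mean $V_0$, so $F(h)\ge e^{-h/V_0}$. In the other direction, $\sqrt{2M_1/V_0}$ is the maximum over $x\in[0,1]$ and $\vartheta\in[0,2\pi]$ of the unit variance Gaussian field $X_1(x)\cos\vartheta+X_2(x)\sin\vartheta$. The Borell--TIS inequality \cite[Theorem 2.1.1]{AT} says that this maximum exceeds its mean by $s$ with probability at most $e^{-s^2/2}$. Hence $\log F(h)\sim-h/V_0$.
\end{proof}

\section{The small mass limit}\label{S:SmallMass}

\begin{proof}[Proof of Theorem \ref{T:SmallMass}]
Part 1. [Convergence]. Assume that $\cR(\gamma_1)<\infty$. Then $\E[e^V]<\infty$. We apply Proposition \ref{P:Upper} with $b=J=e^{V(x)}$ and $g=0$. Since $\int_0^\infty(2s)^{-1/2}e^{-s}ds=\sqrt{\pi/2}$, we find that $\gamma D(\gamma)$ is at most (\ref{Eq:LJ}) for every $\gamma$.

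For the opposite bound, fix $\gamma_0\ge\gamma_1$. Let $Q$ be the function (\ref{Eq:Q}) built with the friction $\gamma_0$. By (\ref{Eq:QBound}), $\E\int_V^\infty w^{-1}(\pt_xQ)^2e^EdE$ is finite. So the second term in Proposition \ref{P:Lower} vanishes as $\gamma\to\infty$.

Now let $\gamma_0\to\infty$. Then $(1-d_h)_+\to\1\{h\le V\}$, and so $\pt_EQ+\pt_E^2Q\to-(\kappa+\kappa')(E-V)$. Since $U_{\gamma_0}\le U_{\gamma_1}$, estimate (\ref{Eq:QBound}) justifies dominated convergence. We obtain
\[
\liminf_{\gamma\to\infty}\gamma D(\gamma)\ge\frac2Z\Big(\E[e^V]\int_0^\infty\sqrt{2s}\,(\kappa+\kappa')^2e^s\,ds\Big)^{-1} .
\]
For $\kappa(s)=\sqrt{2/\pi}\,\sqrt{2s}\,e^{-s}$ we have $\int\kappa=1$, and the last integral equals $\sqrt{2/\pi}$. Cutting this function off near $0$ and $\infty$ changes both integrals by an arbitrarily small amount. Hence the lower limit is at least (\ref{Eq:LJ}).

\medskip
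Part 2. [Degeneracy]. If $\cR\equiv\infty$, then $D\equiv0$ by Theorem \ref{T:Formula}. Suppose that $y\in[0,1]\cap B_h$. Since $v_h\ge1$, we have $\int_y^{y+1}m_h\ge1\wedge\gamma$. Hence $2\,\E[m_h]\ge(1\wedge\gamma)\,\PP(M_1\ge h)$, and (\ref{Eq:Levels}) gives
\[
2\gamma\,\cR(\gamma)\ge(1\wedge\gamma)\,\E[e^{M_1}] .
\]
So $\cR\equiv\infty$ whenever $\E[e^{M_1}]=\infty$.

For an example, take $\varphi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\varphi\le1=\varphi(0)$. Let $(Y_j)_{j\in\mathbb Z}$ be independent exponential variables with mean one, and let $\vartheta$ be an independent uniform variable on $[0,1]$. The potential
\[
V(x)=\sum_jY_j\,\varphi\big(e^{Y_j}(x-j-\vartheta)\big)
\]
satisfies Condition \ref{A:Main}. It has $\E[e^V]\le2$, whereas $\E[e^{M_1}]\ge\E[e^{Y_0}]=\infty$.
\end{proof}

\appendix

\section{Proofs of Lemmas in Sections \ref{S:Main} and \ref{S:Variational}}

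\begin{proof}[Proof of Lemma \ref{L:Decomposition}]
The functions $J$ and $\pt_p\phi$ have opposite parities, so they are orthogonal in $L^2(\mu)$. This gives $\bE N_t^2=t\cE/2$.

Assume first that $\phi$ and $J$ are smooth. For a smooth covariant $u$, equation (\ref{Eq:Langevin}) gives
\[
\sqrt{2\gamma}\int_0^tu\,dW=\int_0^tu\circ dp+\int_0^t\big(V'u+\gamma\,\pt_p^*u\big)\,ds ,
\]
where the first integral on the right is a Stratonovich integral. It is the limit in probability of symmetric Riemann sums. Hence, with $\tilde u(q,p)=u(q,-p)$, composition with $\cT_t$ turns the right side into
\[
\int_0^t\tilde u\circ dp+\int_0^t\big(V'\tilde u-\gamma\,\pt_p^*\tilde u\big)\,ds .
\]
Take $u=(J+\gamma\pt_p\phi)/2\gamma$. With the sign convention of the lemma, $u\mp\tilde u=\pt_p\phi$ and $u\pm\tilde u=J/\gamma$. Therefore
\[
N_t\mp N_t\circ\cT_t=\int_0^t\pt_p\phi\circ dp+\int_0^t\big(V'\pt_p\phi+\pt_p^*J\big)\,ds
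=\int_0^t\pt_p\phi\circ dp+\int_0^t\big(p\,\pt_q\phi+r\big)\,ds .
\]
The chain rule gives the claim.

In general, let $\phi_\ve,J_\ve,r_\ve$ be the convolutions in $(q,p)$ with a compactly supported radial mollifier. Parity and covariance are preserved. The functions $\nabla\phi$ and $J$ are locally bounded, and the coefficients of $A$ and $\pt_p^*$ are continuous. Therefore
\[
\pt_p^*J_\ve-A\phi_\ve-r_\ve\longrightarrow0\qquad\text{locally uniformly.}
\]
Moreover $\phi_\ve\to\phi$ locally uniformly. The functions $J_\ve$, $\pt_p\phi_\ve$ and $r_\ve$ converge locally boundedly and Lebesgue-almost everywhere. By covariance and Fubini's theorem they also converge $\mu$-almost everywhere.

Since $\xi_s$ has law $\mu$ and the path stays in a compact set on $[0,t]$, the time integrals converge almost surely and the stochastic integrals converge in probability. The same is true after composition with $\cT_t$, which preserves $\bP$. So the identity passes to the limit.
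\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Existence}]
We write $\|\cdot\|_2$ for the norm of $L^2(\bP)$. Let $\theta(t)=\bE q_t^2/2t$ and $\overline D=\limsup_{t\to\infty}\theta(t)$. By (\ref{Eq:Apriori}), whose proof uses only Lemma \ref{L:Decomposition}, we have $\theta\le1/\gamma$.

\medskip
Part 1. [Odd functions]. If $r\in L^2(\mu)$ is odd in $p$, then
\begin{equation}\label{Eq:Odd}
\Big\|\int_0^tr(\xi_s)\,ds\Big\|_2\le\sqrt{2t/\gamma}\,\|r\| .
\end{equation}
By density, we may assume that $r=\sum b_n(V)\mathrm{He}_n(p)$ is a finite sum over odd $n$, with bounded coefficients $b_n$ and Hermite polynomials $\mathrm{He}_n$. Then $r=\pt_p^*J$ for the even function $J=\sum b_n\mathrm{He}_{n-1}$, and $\|J\|\le\|r\|$. Lemma \ref{L:Decomposition} with $\phi=0$ gives (\ref{Eq:Odd}).

\medskip
Part 2. [Comparison with Abel means]. For $\alpha>0$ let $u=\int_0^\infty e^{-\alpha t}P_tp\,dt$, where $P_t$ is the semigroup of $\xi$. Put
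\[
D_\alpha=\langle p,u\rangle=\int_0^\infty se^{-s}\,\theta(s/\alpha)\,ds .
\]
The Dynkin martingale $K_t=u(\xi_t)-u(\xi_0)-\int_0^t(\alpha u-p)(\xi_s)\,ds$ has variance $2t(D_\alpha-\alpha\|u\|^2)$. In particular $\alpha\|u\|^2\le D_\alpha$.

Let $u^o$ be the odd part of $u$. Since $q_t\circ\cT_t=-q_t$, we have
\[
q_t=\tfrac12\,(K_t-K_t\circ\cT_t)+\alpha\int_0^tu^o(\xi_s)\,ds+\Delta_t,\qquad\text{with }\|\Delta_t\|_2\le2\|u\| .
\]
By (\ref{Eq:Odd}), it follows that $\overline D\le(1+\sqrt{\alpha/\gamma})^2D_\alpha$. Hence $\overline D\le\liminf_{\alpha\downarrow0}D_\alpha$.

\medskip
Part 3. [Conclusion]. Suppose that $\theta(t_n)$ converges to a limit smaller than $\overline D$ along a sequence $t_n\to\infty$. For $s\ge1$, stationarity and (\ref{Eq:Apriori}) give
\[
\|q_{st_n}\|_2\le\|q_{t_n}\|_2+\sqrt{2(s-1)t_n/\gamma} .
\]
So there is $\delta>0$ such that $\limsup_n\theta(st_n)\le\overline D-\delta$ for all $s\in[1,1+\delta]$. For every other $s>0$ this upper limit is at most $\overline D$. Fatou's lemma gives $\limsup_nD_{1/t_n}<\overline D$, which contradicts Part 2.
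\end{proof}

\end{document}
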